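\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=0.9in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Roman{mainthm}}

\title[An $h$-principle for smooth steady vortex rings]{An $h$-principle for smooth and swirling steady vortex rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Radu and Stevenson proved that Hill's vortex and Norbury's small-flux rings are limits of smooth steady vortex rings. We ask which velocity fields are such limits when the norm is weaker than the kinetic energy. For every speed and every $1<p<2$, every axisymmetric, solenoidal, swirl-free field in $L^p(\R^3)$ is a strong limit of $C^\infty$ finite-energy traveling waves of the Euler equations with that speed and with compactly supported vorticity. The same holds with any $s<1/p-1/2$ derivatives. At speed zero, each approximating flow can be taken to be a single ring with a solid torus as its core.

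A compactly supported $C^1$ field with swirl is such an $L^p$ limit if and only if its angular momentum is constant along streamlines, and it is always a weak limit. Strong density fails for $p\ge2$. The proof does not use convex integration. It balances an arbitrary distribution of vorticity exactly, by means of a thin chain of swirling rings that transmits force.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Traveling waves and the local form of Hicks' equation}

An ideal flow in $\R^3$ that translates with velocity $We_3$, without change of form, is a solution of
\begin{equation}\label{euler}
(u-We_3)\cdot\nabla u+\nabla P=0,\qquad \nabla\cdot u=0 .
\end{equation}
We allow any $W\in\R$, so stationary flows are included. Let $\mathcal X$ be the space of axisymmetric divergence-free fields. The object of this paper is the set
\[
\mathcal S_W=\{u\in\mathcal X\cap C^\infty\cap L^2:\ \nabla\times u\text{ has compact support, and \eqref{euler} holds for some }P\in C^\infty\}.
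\]
We call $u\in\mathcal S_W$ a \emph{single ring} if $\supp(\nabla\times u)$ is a solid torus with smooth boundary.

Points of the meridional half-plane $\Pi=(0,\infty)\times\R$ are written $x=(r,z)$, and integrals over $\Pi$ are taken against $dr\,dz$. A field in $\mathcal X$ is described by a stream function $\psi$ and an angular momentum $\mathsf S=ru_\theta$:
\begin{equation}\label{ansatz}
u=-\frac{\pd_z\psi}{r}e_r+\frac{\pd_r\psi}{r}e_z+\frac{\mathsf S}{r}e_\theta,\qquad \Psi=\psi-\frac W2r^2 .
\end{equation}
It is \emph{swirl-free} if $\mathsf S=0$. Its azimuthal vorticity is $\omega=-r^{-1}L\psi$, where $L=r\pd_r(r^{-1}\pd_r)+\pd_z^2$.

We use the classical reduction of \eqref{euler} in a local form. Let $u$ be smooth, and let $\mathsf S,\mathsf H\in C_c^\infty(\Pi)$. Suppose that every point of $\Pi$ has a neighborhood on which
\begin{equation}\label{hicks}
\mathsf S=S(\Psi),\qquad \mathsf H=H(\Psi),\qquad -L\psi=r^2H'(\Psi)+(SS')(\Psi)
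\end{equation}
for some smooth $S,H:\R\to\R$. Then \eqref{euler} holds with $P=-\mathsf H-\frac12|u-We_3|^2$. The verification is pointwise, so $S$ and $H$ may change from one neighborhood to another.

\subsection{Earlier work and the closure question}

The best understood steady vortex rings are rigid. Among rings of constant potential vorticity, Hill's vortex \cite{Hill} is unique at zero flux \cite{AF86}. Qin and Zhan \cite{QZ}, building on \cite{AF88}, recently proved uniqueness at small flux, where the solution is Norbury's ring \cite{Norbury}, and at large flux. Smooth steady planar flows are subject to strong structure theorems as well \cite{CSv,HN}. DiPerna and Majda \cite{DM} showed that weak limits of steady planar flows with bounded energy and bounded total vorticity are again solutions.

Swirl enlarges the supply of solutions. Thin swirling rings were constructed by Fraenkel \cite{Fraenkel}, and others by Turkington \cite{Turkington} and Abe \cite{Abe}. Gavrilov \cite{Gavrilov} found compactly supported members of $\mathcal S_0$, whereas $\mathcal S_0$ has no nontrivial swirl-free member \cite{JX}. Radu and Stevenson \cite{RS} proved that the small-flux Hill--Norbury rings lie in the closure of $\mathcal S_W$ in $L^2\cap C^\alpha$. They also asked what becomes possible once swirl is admitted, and showed that the total vorticity may diverge along the approximating sequence. Their limits are still solutions of \eqref{euler}.

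Convex integration \cite{DLS} gives much greater flexibility, including for stationary flows \cite{CSz,Luo,EPP}. The solutions it produces are weak solutions of low regularity, and they need not obey \eqref{hicks}. We ask whether smooth solutions are flexible in the same sense: how much of \eqref{euler} must a limit of members of $\mathcal S_W$ retain? We know of no earlier theorem giving strong density of smooth steady flows in a space of arbitrary fields.

\subsection{Main results}

Write $H^{s,p}=H^{s,p}(\R^3;\R^3)$ for the Bessel potential space, so that $H^{0,p}=L^p$. Quantities attached to a target field $\bar u$ carry a bar. A \emph{regular stream torus} of $\bar u$ is the surface of revolution of a simple closed curve in $\Pi$ on which $\bar\Psi$ is constant and $\nabla\bar\Psi\ne0$.

\begin{mainthm}[Density, proved in Section~\ref{SS:proofs}]\label{thm1}
Let $W\in\R$, $1<p<2$, and $0\le s<\frac1p-\frac12$. For every swirl-free $\bar u\in\mathcal X\cap H^{s,p}$ there are $u_n\in\mathcal S_W$ with
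\[
\|u_n-\bar u\|_{H^{s,p}}\to0 .
\]
Either of the following may be required in addition.
\begin{enumerate}
\item If $W=0$, or if $\nabla\times\bar u$ has compact support inside a regular stream torus of $\bar u$, then every $u_n$ is a single ring.
\item If $\nabla\times\bar u$ has compact support in a connected axisymmetric open set $\mathcal O$, then so does every $\nabla\times u_n$.
\end{enumerate}
\end{mainthm}

No equation is imposed on $\bar u$. For example, the velocity of Hill's vortex is a limit of smooth rings that stand still, and of smooth waves that travel backward. A Norbury ring remains a limit of single rings of its own speed after any swirl-free change inside its core.

One may also let $\bar u$ be the potential flow produced by a smooth connected body of revolution moving with velocity $We_3$, extended by $We_3$ inside the body. By the second item and interior estimates for harmonic functions, the convergence is then locally smooth outside any given neighborhood of the body. A smooth vortex can therefore imitate any such body.

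The second theorem treats targets with swirl. It identifies the one part of \eqref{euler} that survives, and shows that the range of $p$ is optimal.

\begin{mainthm}[Limits with swirl, proved in Section~\ref{SS:proofs}]\label{thm2}
Let $W\in\R$ and $\bar u\in\mathcal X\cap C^1_c$.
\begin{enumerate}
\item For $1<p<2$, the field $\bar u$ lies in the strong $L^p$ closure of $\mathcal S_W$ if and only if
\begin{equation}\label{angmom}
(\bar u-We_3)\cdot\nabla(r\bar u_\theta)=0 .
\end{equation}
\item For $1<p<2$, the field $\bar u$ is always the weak $L^p$ limit of a sequence in $\mathcal S_W$. In particular, $\mathcal S_W$ is weakly dense in $\mathcal X\cap L^p$.
\item For $p\ge2$, every member of the strong $L^p$ closure of $\mathcal S_W$ is a weak solution of \eqref{euler}.
\end{enumerate}
\end{mainthm}

These results have three limitations. Each $u_n$ has finite energy, but our construction does not keep the energies bounded. The flows $u_n$ satisfy Hicks' equation only in the local sense \eqref{hicks}, and their vorticity changes sign, so they say nothing about the uniqueness problem for intermediate flux left open in \cite{QZ}. Finally, we do not know whether the range of $s$ is optimal.

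\subsection{Outline of the argument}

Approximate the vorticity of $\bar u$ by finitely many coaxial circular filaments. For a steady motion, each filament must have axial velocity $W$ and radial velocity zero.

The axial condition can always be met. A thin ring propels itself at a logarithmically large speed, and swirl in its core slows it down by an adjustable amount. This effect is classical \cite{Fraenkel,Saffman}. In Section~\ref{S:cores} we use the amount of swirl as a Lagrange multiplier in a finite-dimensional reduction. Such reductions are standard in the desingularization of vortices; see \cite{ALW} for several rings.

The radial condition says that the axial force on each filament, which we call its \emph{load}, vanishes. The loads sum to zero, but they are not small. In Section~\ref{S:chain} we cancel them by threading a chain of tiny clusters of filaments through the configuration. Each cluster behaves as a rigid multipole of high order, so it interacts mainly with its two neighbors, and the force across each link can be tuned separately.

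A chain of spacing $a$ carries a force of order one with velocities of order $a^{-1/2}$ on a set of measure $a$. Its $L^p$ norm is of order $a^{1/p-1/2}$, which is small when $p<2$. That concentration makes stress cheap below $L^2$ is the idea behind intermittent convex integration \cite{BV,Luo}; see \cite{BCK} for a version built from traveling vortices. Here it is used only once. A fixed point argument in Section~\ref{S:balance} then removes the error exactly, so no regularity is lost.

\section{The Biot--Savart kernel}

Fix $p$ and $s$ as in Theorem~\ref{thm1}. Choose $\vartheta$ and $q$ with
\begin{equation}\label{exponents}
s<\vartheta<\frac1p-\frac12,\qquad \frac1p=\vartheta+\frac{1-\vartheta}{q},
\end{equation}
so that $p<q<2$. Throughout, $K\subset\Pi$ is a compact rectangle, on which constants may depend.

The Green function of $-r^{-1}L$ is
\[
G(x,x')=\frac{\sqrt{rr'}}{2\pi}\,Q_{1/2}\Big(1+\frac{|x-x'|^2}{2rr'}\Big),\qquad Q_{1/2}(t)=\int_0^\pi\frac{\cos\theta\,d\theta}{\sqrt{2t-2\cos\theta}}>0 .
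\]
The Legendre function $Q_{1/2}(t)$ differs from $-\frac12P_{1/2}(t)\log(t-1)$ by a function analytic at $t=1$, and $P_{1/2}(1)=1$. Hence
\begin{equation}\label{Gexp}
G=-\frac{g}{2\pi}\log|x-x'|+h,\qquad g=\sqrt{rr'}+O(|x-x'|^2),
\end{equation}
where $g$ and $h$ are smooth functions of $(r,r',(z-z')^2)$. For $x,x'\in K$ and derivatives $\pd^\sigma$ in $(x,x')$, it follows that
\begin{gather}
|\pd^\sigma G|\le C|x-x'|^{-|\sigma|}\quad(|\sigma|\ge1),\label{G1}\\
\Big|\pd^\sigma G+\frac{\sqrt{rr'}}{2\pi}\pd^\sigma\log|x-x'|\Big|\le C|x-x'|^{1-|\sigma|}\quad(|\sigma|\ge2),\label{G2}\\
\pd_zG(x,x')=-\frac r{2\pi}\frac{z-z'}{|x-x'|^2}\big(1+O(|x-x'|)\big).\label{G3}
\end{gather}
We also have the law of action and reaction,
\begin{equation}\label{anti}
(\pd_zG)(x,x')=-(\pd_zG)(x',x).
\end{equation}

For a finite measure $\mu$ on $K$, put $G\mu=\int G(\cdot,x')\,d\mu(x')$. Let $\U[\mu]$ be the swirl-free field with stream function $G\mu$, that is, the Biot--Savart field of $\mu e_\theta$. The field of a circular filament is smooth off the filament and decays like $|x|^{-3}$. With \eqref{G1}, this gives, for $x'\in K$ and $x\in\Pi$,
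\begin{equation}\label{Ubound}
|\U[\delta_{x'}](x)|\le\frac{C}{|x-x'|(1+|x|)^2},\qquad |\nabla_{x'}\U[\delta_{x'}](x)|\le\frac C{|x-x'|^2(1+|x|)} .
\end{equation}

\begin{lem}[Mapping properties]\label{lem:map}
The following hold for measures and functions supported in $K$.
\begin{enumerate}
\item $\|\U[\mu]\|_{H^{s,p}}\le C\|\U[\mu]\|_{L^p}+C|\mu|(K)^{\vartheta}\|\U[\mu]\|_{L^q}^{1-\vartheta}$.
\item If $\mu_n\to0$ weakly-$*$, then $\U[\mu_n]\to0$ in $H^{s,p}$.
\item $\|G\nu\|_{C^{1,3/4}(K)}\le C\|\nu\|_{L^\infty}$. On bounded subsets of $L^\infty$, the map $\nu\mapsto G\nu$ is continuous from the weak-$*$ topology to $C^1(K)$.
\end{enumerate}
\end{lem}

\begin{proof}
The Littlewood--Paley pieces of $v=\U[\mu]$ satisfy $\|\Delta_jv\|_{L^1}\le C2^{-j}|\mu|(K)$ and $\|\Delta_jv\|_{L^q}\le C\|v\|_{L^q}$. Interpolate by \eqref{exponents}, multiply by $2^{js}$, and sum over $j\ge0$. This gives the first item.

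By \eqref{Ubound}, the map $x'\mapsto\U[\delta_{x'}]$ is continuous from $K$ to $L^p\cap L^q$. It is therefore a uniform limit of maps $\sum_k\chi_k(x')v_k$ with finitely many $\chi_k\in C(K)$. Thus $\U[\mu_n]\to0$ in $L^p\cap L^q$, and the second item follows from the first.

The bound in the third item is the usual potential estimate implied by \eqref{G1}. Continuity then follows from the Arzel\`a--Ascoli theorem.
\end{proof}

\section{Desingularization by swirling cores}\label{S:cores}

\subsection{A nondegenerate core}

Let $B\subset\R^2$ be the closed disk of radius $2$, and let $\mathcal Nw(y)=-\frac1{2\pi}\int_B\log|y-y'|\,w(y')\,dy'$.

\begin{lem}[The model core]\label{lem:core}
There are a nondecreasing $f\in C^\infty(\R)$ and a radial $V\in C^\infty(\R^2)$ such that the following hold with $F(t)=\int_0^tf$.
\begin{enumerate}
\item $f(t)>0$ exactly when $t>0$, and $\sqrt F\in C^\infty(\R)$.
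\item $V=-\log|y|$ for $|y|\ge1$, $\int f(V)=2\pi$, and $V=\mathcal Nf(V)$.
\item The operator $\mathcal L:C(B)\times\R^2\to(C(B)/\R)\times\R\times\R^2$ given by
\[
\mathcal L(\phi,b)=\Big(\phi-\mathcal N\big(f'(V)\phi-f(V)\,b\cdot y\big),\ \int f'(V)\phi,\ \int f'(V)\phi\,y\Big)
\]
is an isomorphism. Its first component satisfies
\begin{equation}\label{pairing}
\int\mathcal L_1(\phi,b)\,\nabla(f(V))=-b\int F(V).
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Write $\rho=|y|$ and $f_0(t)=\frac d{dt}e^{-1/t}$ for $t>0$. Solve $V''+V'/\rho=-f_0(V)$ with $V(1)=0$ and $V'(1)=-1$ on a short interval $(\rho_1,1)$, and put $w=f_0(V)$ there. Extend $w$ to a smooth nonincreasing function that is constant on $[0,\frac45]$, vanishes on $[1,\infty)$, and has $\int_0^1w\rho\,d\rho=1$. Extend $V$ by
\[
V'=-m/\rho,\qquad m(\rho)=\int_0^\rho w(t)\,t\,dt .
\]
Define $f$ by $f(V)=w$, and continue it by a constant above $V(0)$. Since $F(t)=e^{-1/t}$ for small $t>0$, the first two items hold.

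We have $\nabla w=f'(V)\nabla V$ and $\mathcal N\nabla w=\nabla V$. By the symmetry of $\mathcal N$, the left side of \eqref{pairing} equals $\int(b\cdot y)\nabla F(V)$. This proves \eqref{pairing}.

The operator $\mathcal L$ is Fredholm of index zero, so it remains to prove injectivity. Suppose that $\mathcal L(\phi,b)=0$. Then $b=0$ by \eqref{pairing}, and $\phi=\mathcal N(f'(V)\phi)+\text{const}$ extends to a bounded solution of $-\Delta\phi=f'(V)\phi$ on $\R^2$. We examine its angular Fourier coefficients $\phi_k$.

For $k\ne0$, compare with $V'$, which solves the equation for $k=1$. Writing $\phi_k=V'\chi$, we get
\[
\int_0^\infty (V')^2\Big(|\chi'|^2+\frac{k^2-1}{\rho^2}|\chi|^2\Big)\rho\,d\rho=0 .
\]
Thus the nonradial part of $\phi$ is $e\cdot\nabla V$ for some $e\in\R^2$. The last component of $\mathcal L(\phi,0)$ is then $-2\pi e$, so $e=0$.

If $\phi_0\not\equiv0$, normalize $\phi_0(0)=1$. The coefficient $f'(V)=\rho|w'|/m$ is nonnegative and supported in $[\frac45,1]$, and
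\[
\int_0^1f'(V)\rho\,d\rho\le\frac{w(0)}{m(4/5)}=\frac{25}8 .
\]
As long as $\phi_0$ is positive, it obeys $0\le-\rho\phi_0'\le\frac{25}8$. Hence $\phi_0\ge1-\frac{25}8\log\frac54>0$ on $[0,1]$. This contradicts $\int f'(V)\phi=0$.
\end{proof}

\subsection{Reduction to the loads}

\begin{defn}[Configurations and loads]
A configuration consists of a background $\nu\in L^\infty(K)$ and finitely many filaments $(x_i,\gamma_i)$. The points $x_i=(r_i,z_i)$ are distinct interior points of $K$, and $\gamma_i\ne0$. The load on the $i$th filament is
\[
\mathsf F_i=\gamma_i\,\pd_z\Big(G\nu+\sum_{j\ne i}\gamma_jG(\cdot,x_j)\Big)(x_i).
\]
\end{defn}

\begin{prop}[Swirling cores]\label{prop:cores}
Consider configurations with a fixed number of filaments, depending continuously on a parameter in a compact metric space. The backgrounds are assumed uniformly bounded and weakly-$*$ continuous. For small $\ep>0$ there are $\omega_i\in C_c(B(x_i,2\ep))$, continuous in the parameter in the supremum norm, with the following properties. Here $\psi=G(\nu+\sum_i\omega_i)$, and all bounds and limits as $\ep\to0$ are uniform in the parameter.
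\begin{enumerate}
\item $\int\omega_i=\gamma_i$, $|\omega_i|\le C\ep^{-2}$, and $\inf_{B(x_i,2\ep)}|\Psi|\to\infty$.
\item $\mathsf F_i^\ep:=\int\omega_i\,\pd_z\psi\to\mathsf F_i$.
\item If $\mathsf F_i^\ep=0$, there are smooth $H^i,S^i:\R\to\R$ such that, on $B(x_i,2\ep)$,
\[
r\omega_i=r^2(H^i)'(\Psi)+\big(S^i(S^i)'\big)(\Psi),\qquad |S^i(\Psi)|+\ep|\nabla S^i(\Psi)|\le C\ep^{-1}|\log\ep|^{1/2}.
\]
Moreover, $H^i(\Psi)$ and $S^i(\Psi)$ vanish near $\pd B(x_i,2\ep)$, and $(S^i(S^i)')(\Psi)\ne0$ wherever $\omega_i\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
The unknowns are $\phi_i\in C(B)$ and $b_i=(b_{i,1},b_{i,2})\in\R^2$. For $y\in B$, write $r=r_i+\ep y_1$ and $\Theta_i=V+\phi_i$, and set
\begin{equation}\label{coreansatz}
w_i=f(\Theta_i)\Big(\frac r{r_i}-b_{i,1}\frac{r^2-r_i^2}{2\ep r}-b_{i,2}\,y_2\Big),\qquad \omega_i(x_i+\ep y)=\frac{\gamma_i}{2\pi\ep^2}w_i(y).
\end{equation}
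Note that $(r^2-r_i^2)/(2\ep r)=y_1+O(\ep)$. We solve, for all $i$ at once,
\begin{equation}\label{coresystem}
\Theta_i-\frac{2\pi}{\gamma_ir_i}\Psi(x_i+\ep\,\cdot)=0\ \text{ in }C(B)/\R,\qquad \int w_i=2\pi,\qquad \int f'(V)\phi_i\,y=0 .
\end{equation}

The functions $G\nu$, $Wr^2/2$, and $G\omega_j$ for $j\ne i$ are uniformly Lipschitz near $x_i$. In \eqref{Gexp} we have $g(x_i+\ep y,x_i+\ep y')=r_i+\frac\ep2(y_1+y_1')+O(\ep^2)$. Modulo constants, therefore,
\begin{equation}\label{coreexp}
\frac{2\pi}{\gamma_ir_i}\Psi(x_i+\ep y)=\mathcal Nw_i+\frac{\ep|\log\ep|}{4\pi r_i}\,y_1\int w_i+\ep\,\mathcal R_i,
\end{equation}
where $\mathcal R_i\in C(B)$ is a uniformly bounded affine function of $(w_j)_j$.

On bounded sets, the system \eqref{coresystem} is thus within $O(\ep|\log\ep|)$ in $C^1$ of a smooth decoupled system. The latter is solved by $(\phi_i,b_i)=0$ and has linearization $\mathcal L$ there. By Lemma~\ref{lem:core} and the contraction principle, \eqref{coresystem} has a solution of size $O(\ep|\log\ep|)$ that is continuous in the parameter. In particular, $\Theta_i<0$ for $|y|\ge\frac32$. On the core, \eqref{Gexp} gives $\Psi=\frac{\gamma_ir_i}{2\pi}|\log\ep|+O(1)$. This proves the first item.

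By \eqref{anti}, $\int\omega_i\,\pd_zG\omega_i=0$. The other contributions to $\mathsf F_i^\ep$ converge by the first item and Lemma~\ref{lem:map}. This proves the second item.

Next, \eqref{coresystem} and \eqref{coreexp} give $\mathcal L_1(\phi_i,b_i)=\frac{\ep|\log\ep|}{2r_i}y_1+O(\ep)$. By \eqref{pairing},
\begin{equation}\label{bpos}
b_{i,1}\int F(V)=\frac{\pi}{r_i}\ep|\log\ep|+O(\ep),
\end{equation}
so $b_{i,1}>0$ for small $\ep$.

The first equation of \eqref{coresystem} says that $\Theta_i=\frac{2\pi}{\gamma_ir_i}(\Psi-k_i)$ for a constant $k_i$. Hence $\Theta_i$ is bounded in $C^1(B)$. An integration by parts in $y_2$ yields
\[
\mathsf F_i^\ep=\frac{\gamma_i^2r_i}{4\pi^2\ep}\int w_i\,\pd_2\Theta_i=\frac{\gamma_i^2r_i}{4\pi^2\ep}\,b_{i,2}\int F(\Theta_i).
\]
If $\mathsf F_i^\ep=0$, then $b_{i,2}=0$. Regarding $\Theta_i$ as an affine function of $\Psi$, define
\[
H^i=\frac{\gamma_i^2r_i}{4\pi^2\ep^2}\Big(\frac1{r_i}-\frac{b_{i,1}}{2\ep}\Big)F(\Theta_i),\qquad S^i=\frac{\gamma_i}{2\pi}\Big(\frac{r_i^3\,b_{i,1}}{\ep^3}\Big)^{1/2}\sqrt{F(\Theta_i)} .
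\]
The third item now follows from \eqref{coreansatz}, \eqref{bpos}, and Lemma~\ref{lem:core}.
\end{proof}

\section{Chains that transmit force}\label{S:chain}

\subsection{A rigid cluster}

Given $0=\xi_0<\xi_1<\dots<\xi_8$ and $1\le k\le8$, define
\[
D^k_l=k!\prod_{0\le i\le k,\ i\ne l}(\xi_l-\xi_i)^{-1}\quad(0\le l\le k),\qquad D_l^k=0\quad(l>k).
\]
By the mean value theorem for divided differences, every real $\varphi\in C^k$ satisfies
\begin{equation}\label{divdiff}
\sum_lD^k_l\varphi(\xi_l)=\varphi^{(k)}(\xi)\quad\text{for some }\xi\in[0,\xi_k].
\end{equation}
Filaments in one plane $z=\text{const}$ put no load on each other. The next lemma says that, with circulations proportional to $D^8_l$, this equilibrium is nondegenerate up to translation.

\begin{lem}[Rigidity]\label{lem:rigid}
The points $\xi_l$ can be chosen so that the map $\mathsf K:\R^8\to\R^8$ given by
\[
(\mathsf K\eta)_l=\sum_{0\le i\le8,\ i\ne l}D^8_i\,\frac{\eta_l-\eta_i}{(\xi_l-\xi_i)^2},\qquad 1\le l\le 8,\quad \eta_0:=0,
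\]
is invertible.
\end{lem}

\begin{proof}
Let $R(t)=\prod_{i=0}^8(t-\xi_i)$, and let $\eta(t)$ be the polynomial of degree at most $8$ with $\eta(\xi_i)=\eta_i$. The residues of $(\eta(t)-\eta_l)(t-\xi_l)^{-2}R(t)^{-1}$ sum to zero. This gives
\[
(\mathsf K\eta)_l=\frac{8!}2\Big(\frac{\eta'}{R'}\Big)'(\xi_l).
\]
Let $t_k\in(\xi_{k-1},\xi_k)$ be the zeros of $R'$. Then $\eta'/R'=\sum_{k=1}^8e_k(t-t_k)^{-1}$, and $e=0$ only if $\eta=0$. It therefore suffices that the matrix $[\xi_l^2(\xi_l-t_k)^{-2}]_{1\le l,k\le8}$ be invertible.

Take $\xi_l=\lambda^l$ for $l\ge1$, and let $\lambda\to\infty$. For $0<t<1$ we have $\xi_k(R'/R)(\xi_kt)\to k/t+1/(t-1)$, so $t_k/\xi_k\to k/(k+1)$. The entries of the matrix tend to $1$ for $k<l$, to $(k+1)^2$ for $k=l$, and to $0$ for $k>l$. The limit is invertible, so any large $\lambda$ will do.
\end{proof}

We fix such points $\xi_l$ from now on.

\subsection{Control of the loads}

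Consider a square grid of mesh $d$ whose lines make the angle $\pi/4$ with the coordinate axes. Let $\Lambda$ be a simple arc in the interior of $K$ made of edges of this grid. For a large integer $N$, put $a=d/(2N)$. Let $x_0,\dots,x_J$ be the points of $\Lambda$, in order from one end to the other, at arclength spacing $a$. We call them \emph{nodes}. The ends and corners of $\Lambda$ have even index. Write $x_j=(r_j,z_j)$ and
\[
K_a=K\setminus\bigcup_jB(x_j,a/4).
\]

\begin{prop}[The chain]\label{prop:chain}
Fix $\Lambda$ and $M\ge0$. For all small $a$ there are filaments $(x_{j,l},\gamma_{j,l})$, with $0\le j\le J$, $0\le l\le8$, and $|x_{j,l}-x_j|<a/8$, and there is a linear map $\mathsf A:\R^{9J+9}\to\R^{9J+8}$. They depend continuously on
\[
c\in[-a,a]^{J+1}\quad\text{and}\quad\mathsf z\in[-1,1]^{9J+8},
\]
and they have the following properties.
\begin{enumerate}
\item The measure $\tilde\mu=\sum_{j,l}\gamma_{j,l}\delta_{x_{j,l}}-\sum_jc_j\delta_{x_j}$ satisfies, uniformly in $(c,\mathsf z)$,
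\[
\|\U[\tilde\mu]\|_{H^{s,p}}+\sup_{K_a}|G\tilde\mu|\to0\quad\text{as }a\to0 .
\]
\item For every background with $|\nu|\le M$, the vector $\mathsf F$ of loads satisfies $|\mathsf A\mathsf F-\mathsf z|_\infty\le\frac12$.
\item If $\mathsf Av=0$ and the entries of $v$ sum to zero, then $v=0$.
\end{enumerate}
\end{prop}

\begin{proof}
We use a small $\varrho>0$ and a large $T\ge1$, both chosen before $a$, and we put $\kappa=(2\pi Ta)^{1/2}$. Until Step~5, constants $C$ are independent of $\varrho$, $T$, and $a$.

\emph{Step 1: definitions.} Write $\mathsf z=(\tau,\zeta)$, with $\tau=(\tau_k)_{0\le k<J}$ and $\zeta=(\zeta_{j,l})_{0\le j\le J,\,1\le l\le8}$. For even $j$, set $\alpha_j=1$ and $\beta_j=0$. For odd $j$ we have
\[
x_{j+1}-x_j=x_j-x_{j-1}=a(\cos\theta_j,\sin\theta_j),
\]
where $\theta_j$ is an odd multiple of $\pi/4$. Thus $|\sin13\theta_j|=2^{-1/2}$ and $|\sin14\theta_j|=1$. Define $\alpha_j$ and $\beta_j$ by
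\begin{equation}\label{controls}
\alpha_j\sin13\theta_j-\beta_j\sin14\theta_j=\tau_{j-1},\qquad \alpha_j\sin13\theta_j+\beta_j\sin14\theta_j=\tau_j .
\end{equation}
In all cases $|\alpha_j|\le\sqrt2$ and $|\beta_j|\le1$. With $\eta_j=\varrho^8\mathsf K^{-1}\zeta_j$ and $\eta_{j,0}=0$, put
\begin{equation}\label{cluster}
x_{j,l}=x_j+\varrho a(\xi_l,\eta_{j,l}),\qquad
\tilde\gamma_{j,l}=\frac{\kappa}{\sqrt{r_j}}\Big(\frac{\alpha_jD^6_l}{\varrho^6\sqrt{12!}}+\frac{\beta_jD^7_l}{13\,\varrho^7\sqrt{12!}}+\frac{D^8_l}{\varrho^{15/2}}\Big).
\end{equation}
Let $\gamma_{j,0}=\tilde\gamma_{j,0}+c_j$, and let $\gamma_{j,l}=\tilde\gamma_{j,l}$ for $l\ge1$. Then
\begin{equation}\label{frame}
\gamma_{j,l}=\kappa r_j^{-1/2}\varrho^{-15/2}\big(D_l^8+O(\varrho^{1/2})\big).
\end{equation}
For small $\varrho$ the circulations are nonzero, and the points $x_{j,l}$ are distinct and lie in $B(x_j,a/8)$.

Let $\tilde\mu_j=\sum_l\tilde\gamma_{j,l}\delta_{x_{j,l}}$, so that $\tilde\mu=\sum_j\tilde\mu_j$. Each $\tilde\mu_j$ has integral zero by \eqref{divdiff}. Define
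\[
(\mathsf Av)_k=\frac1T\sum_{j\le k}\sum_{l=0}^8v_{j,l}\quad(0\le k<J),\qquad
(\mathsf Av)_{j,l}=-\frac{2\pi a\varrho^{1/2}}{\kappa\sqrt{r_j}}\,\frac{v_{j,l}}{\gamma_{j,l}}\quad(l\ge1).
\]
If $\mathsf Av=0$, then every entry of $v$ except possibly $v_{J,0}$ vanishes. This proves the third item.

\emph{Step 2: a cluster seen from outside.} Put
\[
\mathcal D_j=\frac1{\sqrt{12!}}\Big(\alpha_j(a\pd_r)^6+\frac{\beta_j}{13}(a\pd_r)^7\Big),\qquad [\varphi]_j=\sum_{k=1}^8a^k\sup_{B(x_j,a/8)}|\nabla^k\varphi| .
\]
We claim that
\begin{equation}\label{multipole}
\Big|\int\varphi\,d\tilde\mu_j-\frac\kappa{\sqrt{r_j}}\mathcal D_j\varphi(x_j)\Big|\le C\kappa\varrho^{1/2}[\varphi]_j,\qquad\text{and hence}\qquad \Big|\int\varphi\,d\tilde\mu_j\Big|\le C\kappa[\varphi]_j .
\end{equation}
Replacing $\eta_j$ by $0$ changes the integral by at most $C\kappa\varrho^{-15/2}\varrho^9[\varphi]_j$. After this change, apply \eqref{divdiff} to the three terms in \eqref{cluster}. The first two give $\kappa r_j^{-1/2}\mathcal D_j\varphi(x_j)$, with an error of at most $C\kappa\varrho[\varphi]_j$. The third is at most $C\kappa\varrho^{1/2}[\varphi]_j$. This proves the claim.

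Let $\ell_{ij}=|x_i-x_j|/a$. Nodes on the same edge, or on consecutive edges, have $\ell_{ij}\ge|i-j|/\sqrt2$. All other pairs have $\ell_{ij}\ge d/a$, because $\Lambda$ is simple. Also $J\le C/a$. For given $k$ and $n$, at most $n$ pairs satisfy $i\le k<j$ and $j-i=n$. Consequently
\begin{equation}\label{sums}
\sum_{i\le k<j}\ell_{ij}^{-3}\le C,\qquad \sum_{i\le k<j}\ell_{ij}^{-2}\le C|\log a|,\qquad\sum_{i\le k<j}\ell_{ij}^{-1}\le \frac Ca,
\end{equation}
and, for small $a$,
\begin{equation}\label{tail}
\sum_{i\le k<j,\ j-i\ge2}\ell_{ij}^{-13}\le\sum_{n\ge2}n\Big(\frac{\sqrt2}n\Big)^{13}+Ca^{11}\le\frac1{28}.
\end{equation}
The series in \eqref{tail} is less than $0.023$.

\emph{Step 3: the force across a link.} Let $\mu_j=\tilde\mu_j+c_j\delta_{x_j}$. By \eqref{anti}, the interactions among the clusters $0,\dots,k$ cancel, so
\begin{equation}\label{link}
T(\mathsf A\mathsf F)_k=\sum_{i\le k<j}\iint\pd_zG(x,x')\,d\mu_i(x)\,d\mu_j(x')+\sum_{i\le k}\int\pd_zG\nu\,d\mu_i .
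\end{equation}
Apply \eqref{multipole} in each variable, and use \eqref{G1} and \eqref{G2}. The result is
\begin{equation}\label{pair}
\iint\pd_zG\,d\tilde\mu_i\,d\tilde\mu_j=Te_{ij}+O\big(T(\varrho^{1/2}+a)\ell_{ij}^{-3}\big),\qquad
e_{ij}=-a\,\mathcal D_i\mathcal D_j'\,\pd_z\log|x-x'|\Big|_{(x_i,x_j)},
\end{equation}
where $\mathcal D_j'$ acts on $x'$. Note that $e_{ij}=-e_{ji}$.

If $x-x'$ has polar angle $\theta$, then
\[
\pd_r^n\pd_z\log|x-x'|=(-1)^nn!\,\frac{\sin((n+1)\theta)}{|x-x'|^{n+1}} .
\]
Using this for $n=12,13,14$, we find
\[
|e_{ij}|\le\Big(|\alpha_i\alpha_j|+|\alpha_i\beta_j|+|\beta_i\alpha_j|+\tfrac{14}{13}|\beta_i\beta_j|\Big)\ell_{ij}^{-13}\le7\ell_{ij}^{-13}.
\]
For odd $j$, the same formula gives
\[
e_{j,j-1}=-\alpha_j\sin13\theta_j+\beta_j\sin14\theta_j,\qquad e_{j,j+1}=\alpha_j\sin13\theta_j+\beta_j\sin14\theta_j .
\]
By \eqref{controls}, $e_{k,k+1}=\tau_k$ for every $k$. By \eqref{tail}, the remaining $e_{ij}$ with $i\le k<j$ sum to at most $\frac14$ in absolute value.

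The parts of the double integral in \eqref{link} that contain $c_i$ or $c_j$ are bounded by $C\kappa\ell_{ij}^{-2}+Ca\ell_{ij}^{-1}$. In the last sum of \eqref{link}, the masses $c_i$ contribute at most $C$. Each $\tilde\mu_i$ contributes at most $C\kappa\varrho^{-15/2}a^{3/4}$, by Lemma~\ref{lem:map}, because it has integral zero. Collecting these bounds with \eqref{sums},
\begin{equation}\label{linkfinal}
|(\mathsf A\mathsf F)_k-\tau_k|\le\frac14+C\varrho^{1/2}+\frac CT+C\varrho^{-15/2}a^{1/4}.
\end{equation}

\emph{Step 4: the loads inside a cluster.} Fix $j$ and $l\ge1$. By \eqref{G3} and \eqref{frame}, the other filaments of the $j$th cluster contribute to $\mathsf F_{j,l}/\gamma_{j,l}$ the amount
\[
-\frac{\kappa\sqrt{r_j}}{2\pi a\varrho^{17/2}}\Big((\mathsf K\eta_j)_l+O(\varrho^{1/2}|\eta_j|)\Big)=-\frac{\kappa\sqrt{r_j}}{2\pi a\varrho^{1/2}}\big(\zeta_{j,l}+O(\varrho^{1/2})\big).
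\]
By \eqref{multipole} and \eqref{G1}, the background and the other clusters contribute at most
\[
C+C\sum_{i\ne j}\big(\kappa a^{-1}\ell_{ij}^{-2}+\ell_{ij}^{-1}\big)\le C\kappa/a .
\]
Therefore $|(\mathsf A\mathsf F)_{j,l}-\zeta_{j,l}|\le C\varrho^{1/2}$. Now fix $\varrho$ small and $T$ large. For small $a$, this bound and \eqref{linkfinal} give the second item.

\emph{Step 5: the size of the chain.} Constants may now depend on $\varrho$ and $T$. We have $|\tilde\gamma_{j,l}|\le Ca^{1/2}$ and $|\tilde\mu|(K)\le Ca^{-1/2}$. For $x\in K_a$, \eqref{multipole} gives
\[
|G\tilde\mu(x)|\le Ca^{3/2}\sum_j|x-x_j|^{-1}\le Ca^{1/2}|\log a| .
\]

For the velocity, use the first bound in \eqref{Ubound} on $B(x_j,a/4)$. Off that disk, use the second bound and the vanishing integral of $\tilde\mu_j$. Summing along each edge of $\Lambda$, we get
\[
|\U[\tilde\mu](x)|\le Ca^{1/2}\Big(\sum_{j,l}\frac{\one_{B(x_j,a/4)}(x)}{|x-x_{j,l}|}+\frac{1}{(a+\dist(x,\Lambda))(1+|x|)^2}\Big).
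\]
The disks are disjoint, and there are $O(1/a)$ of them. So for $1<t<2$, both terms in the bracket have $L^t(\R^3)$ norm at most $Ca^{1/t-1}$. Taking $t=p$ and $t=q$ in Lemma~\ref{lem:map},
\[
\|\U[\tilde\mu]\|_{H^{s,p}}\le Ca^{\frac1p-\frac12}+Ca^{-\frac\vartheta2+(1-\vartheta)(\frac1q-\frac12)}\le Ca^{\frac1p-\frac12-\vartheta}.
\]
This tends to zero by \eqref{exponents}, which proves the first item.
\end{proof}

\section{Exact balance and main results}\label{S:balance}

\subsection{The fixed point}

We first treat targets whose swirl is, piece by piece, a function of the relative stream function. Such swirl creates azimuthal vorticity through \eqref{hicks}. We carry that vorticity as an unknown background, and compensate for it in the circulations $c_j$.

\begin{prop}[Approximation of layered fields]\label{prop:main}
Let $O\subset\Pi$ be open and connected. Let $\bar\omega\in C_c(O)$ and $\bar\Psi=G\bar\omega-Wr^2/2$. Let $A_1,\dots,A_m\subset O$ be disjoint compact sets, where $m=0$ is allowed. Let $S_k\in C_c^\infty(\R)$ satisfy
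\begin{equation}\label{layer}
\bar\Psi(\pd A_k)\cap\supp S_k=\varnothing .
\end{equation}
Then
\[
\bar u=\U[\bar\omega]+\frac1r\sum_k\one_{A_k}S_k(\bar\Psi)\,e_\theta
\]
is an $L^p$ limit of members of $\mathcal S_W$ whose vorticity has meridional support in $O$. If $m=0$, the convergence holds in $H^{s,p}$.
\end{prop}

\begin{proof}
Choose a compact connected $K_0\subset O$ whose interior contains $\supp\bar\omega$ and every $A_k$. Choose the rectangle $K$ with $K_0$ in its interior. Let $M$ bound all the functions $r^{-1}|S_kS_k'|$ for $x\in K$, and set
\[
\mathcal B=\{\nu\in L^\infty:\ |\nu|\le M,\ \nu=0\text{ off }K_0\}.
\]
In the weak-$*$ topology this set is convex, compact, and metrizable. We choose $d$, then $a$, then $\ep$, each sufficiently small.

\emph{Step 1: moving the vorticity to an arc.} Tile the plane by closed squares of side $2d$, tilted by $\pi/4$. Those that meet $K_0$ form a family connected through shared sides. Cut each into four squares $Q$ of side $d$, and join the four centers in a cycle. Merge these cycles along the edges of a spanning tree of the family, and delete one edge of the resulting cycle. This gives a simple grid arc $\Lambda$ through the center of every $Q$. For small $d$, all the squares lie in $O$ and in the interior of $K$.

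The interior of each $Q$ contains $N_Q\ge N$ nodes. For $\nu\in\mathcal B$, set
\[
c_j=\frac1{N_Q}\int_Q(\bar\omega-\nu)\quad\text{if }x_j\text{ is interior to }Q,
\]
and set $c_j=0$ at the other nodes. Then $|c_j|\le Cda\le a$. In this step $C$ is independent of $d$, $a$, and $\nu$.

The measure $\sigma=\sum_jc_j\delta_{x_j}+\nu-\bar\omega$ has integral zero and total variation at most $Cd^2$ on each $Q$. By Lemma~\ref{lem:map}, $\|\U[\sigma]\|_{H^{s,p}}\to0$ as $d\to0$, uniformly in $a$ and $\nu$. Moreover,
\begin{equation}\label{Gsigma}
\sup_{K_a}|G\sigma|\le Cd .
\end{equation}
Indeed, a square with $\dist(x,Q)\ge d$ contributes at most $Cd^3/\dist(x,Q)$ to $G\sigma(x)$, and these bounds sum to at most $Cd$. The boundedly many other squares contribute at most
\[
Cd^2|\log d|+Cda\sum_{1\le n\le CN}|\log(na/4)|\le Cd^2|\log d| .
\]

\emph{Step 2: the trial flows.} Proposition~\ref{prop:chain} assigns a configuration with background $\nu$ to each point $(\mathsf z,\nu)$ of
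\[
\mathcal P=[-1,1]^{9J+8}\times\mathcal B .
\]
Relabel its filaments with a single index $i$, and apply Proposition~\ref{prop:cores}. The resulting vorticity satisfies
\[
\nu+\sum_i\omega_i-\bar\omega=\sigma+\tilde\mu+\sum_i(\omega_i-\gamma_i\delta_{x_i}).
\]
For fixed $a$, the last sum tends to zero weakly-$*$ as $\ep\to0$, and its support stays away from $K_a$. Hence, for any given $\delta>0$, we can arrange on all of $\mathcal P$ that
\begin{equation}\label{close}
\Big\|\U\Big[\nu+\sum_i\omega_i\Big]-\U[\bar\omega]\Big\|_{H^{s,p}}\le\delta,\qquad \sup_{K_a}|\Psi-\bar\Psi|\le\delta,\qquad |\mathsf A\mathsf F^\ep-\mathsf z|_\infty\le1 .
\end{equation}

Let $A_k'$ be the union of $A_k$ with those closed disks of radius $a/4$ about the nodes that meet $A_k$. For small $a$ these sets are disjoint and lie in $K_0$. The boundary $\pd A'_k$ lies in $K_a$, within distance $a/2$ of $\pd A_k$. For small $\delta$ and $a$, \eqref{layer} and \eqref{close} therefore give $\Psi\notin\supp S_k$ on $\pd A_k'$. Consequently
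\[
\mathsf S_0=\sum_k\one_{A_k'}S_k(\Psi)\in C_c^1(\Pi),\qquad \hat\nu=\frac1r\sum_k\one_{A_k'}(S_kS_k')(\Psi)\in\mathcal B .
\]
Both functions vanish near the closed core disks, because $|\Psi|$ is large there.

\emph{Step 3: balance.} By \eqref{close} and Lemma~\ref{lem:map},
\[
(\mathsf z,\nu)\mapsto(\mathsf z-\mathsf A\mathsf F^\ep,\ \hat\nu)
\]
is a continuous map of $\mathcal P$ into itself. The Schauder--Tychonoff theorem gives a fixed point. At that point $\mathsf A\mathsf F^\ep=0$ and $\nu=\hat\nu$.

By \eqref{anti}, $\int(\nu+\sum_i\omega_i)\,\pd_z\psi=0$. Therefore
\begin{equation}\label{total}
\sum_i\mathsf F_i^\ep=-\int\nu\,\pd_z\psi=-\int\pd_z\Big(\frac{\mathsf S_0^2}{2r}\Big)=0 .
\end{equation}
The third item of Proposition~\ref{prop:chain} now shows that $\mathsf F_i^\ep=0$ for every $i$.

\emph{Step 4: the Euler flow.} With $S^i$ and $H^i$ from Proposition~\ref{prop:cores}, put
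\[
\mathsf S=\mathsf S_0+\sum_i\one_{B(x_i,2\ep)}S^i(\Psi),\qquad\mathsf H=\sum_i\one_{B(x_i,2\ep)}H^i(\Psi).
\]
Then \eqref{hicks} holds near every point of $\Pi$. By elliptic regularity, $\psi$, $\mathsf S$, and $\mathsf H$ are smooth. The field $u$ in \eqref{ansatz} is the Biot--Savart field of a smooth, compactly supported vorticity with meridional support in $O$. Thus $u\in\mathcal S_W$.

The meridional part of $u-\bar u$ is bounded in \eqref{close}. By interpolation between $L^p$ and $H^{1,p}$, the swirl in the cores has $H^{s,p}$ norm $O(\ep^{2/p-1-s}|\log\ep|^{1/2})$. This tends to zero for fixed $a$.

Finally, $\mathsf S_0-\sum_k\one_{A_k}S_k(\bar\Psi)$ is bounded, is $O(\delta)$ on $K_a$, and vanishes if $m=0$. The set $K\setminus K_a$ has area $O(a)$ for fixed $d$. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Filling in a solid torus}

\begin{prop}[Single rings]\label{prop:single}
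Take $m=0$ in Proposition~\ref{prop:main}. Suppose that $O$ is the interior of a simple closed curve in $\Pi$ on which $\bar\Psi=\lambda$ is constant and $\nabla\bar\Psi\ne0$. Then the approximating flows can be taken to be single rings.
\end{prop}

\begin{proof}
Assume that $\bar\Psi>\lambda$ just inside $\pd O$; the other case is symmetric. Choose a closed annular neighborhood $Y$ of $\pd O$, disjoint from $K_0$ and foliated by regular level curves of $\bar\Psi$. Take $K$ with $O\cup Y$ in its interior. Define
\[
H_0(t)=\int_\lambda^te^{-(t'-\lambda)^{-2}}dt',\qquad D=(O\setminus Y)\cup(Y\cap\{\Psi>\lambda\}).
\]

Repeat the preceding proof with three changes, which involve a small $\delta'>0$. Define $c_j$ and $\sigma$ as if $\nu$ were zero. Let $\mathcal B$ consist of the $\nu$ supported in $O\cup Y$ with $|\nu|\le\delta'r$. Finally, set
\[
\hat\nu=\delta'r\,H_0'(\Psi)\one_D .
\]
Since $H_0'(\lambda)=0$, this is continuous in $\Psi$.

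The new background changes $\psi$ in $C^1(K)$, and $u$ in $H^{s,p}$, by $O(\delta')$. So \eqref{close} persists. The function $\Psi-\bar\Psi-G\nu$ is uniformly small and is annihilated by $L$ on a fixed neighborhood of $Y$. Hence $\Psi$ is $C^1$-close to $\bar\Psi$ on $Y$. It follows that $Y\cap\{\Psi=\lambda\}$ is one regular closed curve, and that $D$ is its interior.

Put $\mathsf H_0=\delta'H_0(\Psi)\one_D$. At the fixed point, $\int\nu\,\pd_z\psi=\int\pd_z(r\mathsf H_0)=0$, which replaces \eqref{total}. Add $\mathsf H_0$ to $\mathsf H$. Because $H_0$ is flat at $\lambda$, \eqref{hicks} holds near $\pd D$ as well. We obtain $u\in\mathcal S_W$ with meridional vorticity support in $\overline D$, and $\pd D$ is smooth.

It remains to show that the support is all of $\overline D$. Suppose that $\nabla\times u=0$ on a nonempty open set $D'\subset D$. If $(S^i(S^i)')(\Psi)\ne0$ at a point of $D'\cap B(x_i,2\ep)$, then $\nabla\mathsf S=0$ forces $\Psi$ to be constant near that point. The right side of \eqref{hicks} is then $C_1r^2+C_2$ with $C_2\ne0$, which cannot vanish on an open set. So every $\omega_i$ vanishes on $D'$. Hence $\nu=0$ and $\Psi=\lambda$ on $D'$.

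On the other hand, $|\Psi-\lambda|\ge1$ on the cores, so $|L(\Psi-\lambda)|\le C|\Psi-\lambda|$ throughout $\Pi$. Carleman's unique continuation theorem gives $\Psi\equiv\lambda$, a contradiction.
\end{proof}

\subsection{Proofs of the main theorems}\label{SS:proofs}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Smooth, compactly supported, divergence-free fields are dense among divergence-free fields in $H^{s,p}$. After averaging over the rotations and reflections that fix the $x_3$-axis pointwise, we may assume that $\bar u\in C_c^\infty$.

The stream function is then $r^2$ times a smooth compactly supported function. Cutting it off at $r\sim\delta$ changes $\bar u$ by $O(\delta^{2/p-1})$ in $H^{1,p}$. So we may assume that $\bar\psi\in C_c^\infty(\Pi)$. Then $\bar u=\U[\bar\omega]$ with $\bar\omega=-r^{-1}L\bar\psi$, and Proposition~\ref{prop:main} proves the density statement.

For the first item, suppose that $W=0$. Add $\delta G\omega_*$ to $\bar\psi$, where $\delta>0$ is small and $0\le\omega_*\in C_c^\infty(\Pi)$ is nonzero. The function $G\omega_*$ is positive, and it tends to zero at the axis and at infinity. A small regular level set therefore has a closed component that encloses $\supp\bar\psi\cup\supp\omega_*$. Proposition~\ref{prop:single} applies.

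Suppose instead that the vorticity of the original $\bar u$ lies inside a regular stream torus. Convolve $\bar u$ with a radial mollifier of small support. This does not change $\bar u$ near the torus, where it is harmonic. Proposition~\ref{prop:single} applies again.

For the second item, mollify the original $\bar u$, and then cut off its azimuthal vorticity near the axis. The discarded vorticity is small in $L^p$, has bounded support, and has integral zero. Its Biot--Savart field is therefore small in $H^{1,p}$. The meridional section $O$ of $\mathcal O$ is connected, so Proposition~\ref{prop:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
\emph{Necessity of \eqref{angmom}.} Every $u\in\mathcal S_W$ satisfies
\[
\nabla\cdot\big(\beta(ru_\theta)(u-We_3)\big)=0
\]
for all smooth bounded $\beta$. This identity passes to strong $L^p$ limits, by dominated convergence along a subsequence. Choosing $\beta(t)=t$ on the range of $r\bar u_\theta$ gives \eqref{angmom}.

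\emph{Sufficiency of \eqref{angmom}.} It is enough to approximate $\bar u$ in $L^p$ by the fields of Proposition~\ref{prop:main}. We have $\bar\Psi\in C^2(\Pi)$. Set
\[
E=\{\bar{\mathsf S}\ne0\},\qquad Z=\{\nabla\bar\Psi=0\}.
\]
By Sard's theorem and the coarea formula, almost every point of $E\setminus Z$ lies on a regular level of $\bar\Psi$. By \eqref{angmom}, $\bar{\mathsf S}$ is a nonzero constant on the component through such a point. That component is therefore compact in $\Pi$, so it is a closed curve. It has an annular neighborhood foliated by closed level curves, on which $\bar{\mathsf S}$ is a function of $\bar\Psi$.

Cover a large compact part of $E\setminus Z$ by finitely many such annuli, cut them along level curves, and shrink them slightly. We obtain disjoint compact annuli $A_k\subset E\setminus Z$ that omit as little area as we wish. On each, choose $S_k\in C_c^\infty$, supported in the interior of $\bar\Psi(A_k)$, with $S_k(\bar\Psi)$ close to $\bar{\mathsf S}$ in $L^p$.

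Next fix a large compact part $Z_0$ of $E\cap Z$, and a small $\delta>0$. By Vitali's theorem, finitely many disjoint closed disks $\overline B(x,\rho)\subset E$, centered in $Z_0$, cover all of $Z_0$ except for area $\delta$. We take them so small that they miss the annuli, and that on each of them $|\nabla\bar\Psi|\le\delta^2$ and $|\bar{\mathsf S}-\bar{\mathsf S}(x)|\le\delta$.

In each disk, use a cutoff to replace $\bar\Psi$ by the constant $\bar\Psi(x)$ on $A=\overline B(x,(1-\delta)\rho)$. This changes the gradient by $O(\delta)$. Then add a bump supported in the interior of $A$ and equal to a tiny constant $t>0$ on $B(x,(1-2\delta)\rho)$. Attach to $A$ a function $S\in C_c^\infty(\R)$ that vanishes near $\bar\Psi(x)$, equals $\bar{\mathsf S}(x)$ at $\bar\Psi(x)+t$, and satisfies $|S|\le|\bar{\mathsf S}(x)|$.

Finally, cut off the stream function near the axis, away from all these sets. Because $\bar\psi=O(r^2)$, this changes the velocity by a bounded amount on a set of small measure. The new stream function lies in $C_c^2(\Pi)$, and \eqref{layer} holds on each annulus and each disk $A$. The resulting field is as close to $\bar u$ in $L^p$ as we wish. This proves the first item.

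\emph{Weak limits.} Choose $\chi\in C_c^\infty(B(0,\frac12))$ equal to $1$ on $B(0,\frac13)$, and $\chi_0\in C_c^\infty(B(0,\frac13))$ with integral $1$. Let $x_k$ run over the points of $\delta\mathbb Z^2\cap\Pi$ in a fixed large disk containing the meridional support of $\bar u$. Set
\[
\Psi_\delta=\bar\Psi+\sum_k\chi\Big(\frac{\cdot-x_k}\delta\Big)\big(\bar\Psi(x_k)-\bar\Psi\big),\qquad
\mathsf S_\delta=\sum_k\bar{\mathsf S}(x_k)\,\chi_0\Big(\frac{\cdot-x_k}\delta\Big).
\]
Since $|\nabla\bar\Psi|+|\bar{\mathsf S}|\le Cr$, the corresponding fields $u_\delta\in\mathcal X\cap C_c^1$ are uniformly bounded, with uniformly bounded supports. They converge to $\bar u$ in distributions off the axis, and hence weakly in $L^p$.

Each $u_\delta$ satisfies \eqref{angmom}, because $\Psi_\delta$ is locally constant on $\supp\mathsf S_\delta$. By the first item, $u_\delta$ lies within distance $\delta$ of $\mathcal S_W$ in $L^p$. As $\mathcal X\cap C_c^1$ is dense in $\mathcal X\cap L^p$, the second item follows.

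\emph{The case $p\ge2$.} Strong $L^p$ convergence implies strong $L^2_{\mathrm{loc}}$ convergence. The identity $\int u\cdot((u-We_3)\cdot\nabla\varphi)=0$, for divergence-free $\varphi\in C_c^\infty(\R^3;\R^3)$, therefore passes to the limit.
\end{proof}

\end{document}
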